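\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\E{\mathcal E}
\def\P{\mathcal P}
\def\J{\mathcal J}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\wt{\widetilde}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\Ran{\operatorname{Ran}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogenization at a band edge in a bounded domain]{Homogenization at a spectral band edge\\ in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=b(D)^*g(x)b(D)+V(x)$ be a selfadjoint elliptic system with smooth periodic coefficients. Let $E_0$ be a nondegenerate extremal value of a band function, for instance an edge of an internal gap. We study the $\eps$-periodic rescaling of $A$ near $E_0$ in a smooth bounded domain $\O\subset\R^d$. For second order systems with the Dirichlet condition, we prove that the resolvent on modulated Bloch waves is approximated by the resolvent of the effective mass operator with the Dirichlet condition. The error is $O(\eps^\gamma)$, for any $\gamma<1/2$, when $1/\eps$ lies outside a set of density zero. This holds for every strictly star-shaped domain and for almost every domain in any expanding family. The exceptional set cannot be removed, and the underlying mean square estimate has the best possible exponent up to an arbitrarily small loss. At a regular gap edge in the plane we obtain convergence in the $L_2$-operator norm. For operators of any even order with Robin conditions, the effective condition is again the Dirichlet one for almost every value of the Robin parameter.
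\end{abstract}
\maketitle

\section*{Introduction}

In the approach of Birman and Suslina \cite{BSu1}, homogenization is a threshold effect: the resolvent of an operator with small period is determined by the Bloch waves near the bottom of the spectrum. Every other band edge is also a threshold. The present paper is about what happens at these edges when a boundary is present.

\subsection{The bottom of the spectrum}
Consider the operator $b(D)^*g(x/\eps)b(D)$ of order $2p$ with periodic $g$. In $\R^d$ its resolvent differs from the resolvent of an effective operator with constant coefficients by $O(\eps)$ in the $L_2$-operator norm; see \cite{BSu1} for $p=1$ and \cite{KuSu} for $p\ge2$.

The same order holds in smooth bounded domains. For the Neumann problem this is due to Suslina, in \cite{Su13} for $p=1$ and in \cite{Su17} for $p\ge2$. The latter paper is our starting point and contains the references for the Dirichlet problem. For eigenvalue estimates and expansions see \cite{KLS,Zh}, and for a recent extension to piecewise locally periodic media see \cite{Se}. For scalar equations with a large potential, the lowest edge is reduced to this setting by dividing by the positive ground state \cite{Ko}. All these results rest on coercive energy estimates, and the effective problem inherits the type of the boundary condition.

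\subsection{Other band edges}
In $\R^d$, operator estimates near an edge of an internal gap were obtained by Birman \cite{B} for $d=1$ and by Birman and Suslina \cite{BSu2} for $d\ge2$. The corresponding effective mass theorem for the Schr\"odinger equation was proved by Allaire and Piatnitski \cite{AP}; operator estimates for it are in \cite{Do}. In mechanics this regime is known as high-frequency homogenization \cite{CKP}.

A boundary creates new difficulties. After the shift to the edge the operator has no uniform lower bound, so the envelope of a solution satisfies no a priori $H^1$-estimate up to the boundary. The Bloch function at the edge has zeros in general, so one cannot divide by it. Moreover, the boundary produces spectrum of its own \cite{AC}, which may fill the whole gap \cite{Go} and resonate with the envelope. Already for $d=1$ the behavior of the eigenfunctions depends on where the endpoints cut the period; see \cite{CZ,ACP}. For $d\ge2$ we know of no earlier result that identifies the effective boundary condition at a higher edge in a curved domain.

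\subsection{Main results}
Let $E_0=E(k_0)$ be a nondegenerate local extremum of a simple band function of $A=b(D)^*g\,b(D)+V$, and let $\Psi$ be the corresponding Bloch wave. Put
$$
H_\eps=\eps^{-2}\bigl(\eps^{2p}b(D)^*g(x/\eps)b(D)+V(x/\eps)-E_0\bigr),\qquad J_\eps v=\Psi(x/\eps)v .
$$
Let $A^0_D$ be the operator $\frac12\langle E''(k_0)D,D\rangle$ in $\O$ with the Dirichlet condition. Fix $\zeta\notin\R$ and a number $r\ge1/2$ with $r>d/2-1$.

First let $p=1$, and let $H_{D,\eps}$ be the Dirichlet realization of $H_\eps$ in $\O$. Denote
$$
\E_r(\eps,\O)=\|(H_{D,\eps}-\zeta)^{-1}J_\eps-J_\eps(A_D^0-\zeta)^{-1}\|_{H^r(\O)\to L_2(\O)} .
$$
If $\O$ is smooth and strictly star-shaped with respect to the origin, we prove that for any $\delta>0$
\begin{equation}\label{0.1}
\int_{L-1}^{L}\E_r(1/\ell,\O)^2\,d\ell\le C_\delta L^{-1+\delta},\qquad L\ge2 .
\end{equation}
Thus $\E_r(\eps,\O)\le\eps^\gamma$ for any given $\gamma<1/2$, provided that $1/\eps$ avoids a set of density zero. The same conclusion holds for almost every member of any smooth expanding family of domains. It implies the effective mass theorem in $\O$. No curvature or Diophantine assumption is made, and $E_0$ need not border a gap.

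Averaging is necessary. In every dimension we give a smooth convex domain for which $\E_r(\eps,\O)$ does not tend to zero and the integral in \eqref{0.1} is at least $cL^{-1}$.

If $d\le2$ and $E_0$ is a regular gap edge, reached at the quasimomenta $k_1,\dots,k_l$, we prove more. For any given $\gamma<1/4$,
\begin{equation}\label{0.2}
\Bigl\|(H_{D,\eps}-\zeta)^{-1}-\sum_{j=1}^lJ_{j,\eps}(A^0_{j,D}-\zeta)^{-1}J_{j,\eps}^*\Bigr\|_{L_2(\O)\to L_2(\O)}\le\eps^{\gamma},
\end{equation}
again for $1/\eps$ outside a set of density zero. This is the counterpart of the theorem of \cite{BSu2} in a bounded domain. For such $\eps$, the spectrum of $H_{D,\eps}$ in a bounded interval is asymptotically that of the effective operators, with multiplicities.

Finally, for any $p$ we add to the Neumann form of \cite{Su17} a boundary term of the natural size, with a real parameter $\sigma$. In every smooth domain and for almost every $\sigma$, the effective condition is the \emph{Dirichlet} condition.

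We need smooth coefficients throughout, and we treat the Dirichlet problem only for $p=1$. We do not decide the case of a prescribed $\sigma$, such as $\sigma=0$, or the Dirichlet problem in a prescribed domain that is not star-shaped.

\subsection{Method}
The usual two-scale ansatz leaves a boundary discrepancy of size $\eps$. For an individual $\eps$, a surface resonance can amplify it to an error of size one. We show that on average the Poisson operator amplifies it only by $\eps^{-1/2-\delta}$.

For the Robin parameter this follows from classical spectral averaging \cite{BSo,CH}. The main new step is a spectral averaging estimate with respect to the \emph{position of a Dirichlet boundary} (Proposition~\ref{prop:key}). In a thin collar we write the equation as a Hamiltonian system in the normal variable and approximate it by a finite-dimensional system with polynomial coefficients. Then we move the boundary into the complex plane, where it becomes absorbing.

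The last device is akin to exterior complex scaling \cite{Si}. Monotone variation of a domain was used by Hassell \cite{Ha} to exclude clustering of eigenvalues for almost all parameter values. The principle that a threshold gives the Dirichlet condition unless there is a resonance is known from thin waveguides; see \cite{Gr}.

\subsection{Plan of the paper}
Sections~1 and~2 describe the operators in $\R^d$ and in a domain. In Section~3 we estimate the discrepancy of the ansatz. The results are stated in Section~4. Section~5 contains the averaging estimate. The Dirichlet and Robin problems are completed in Sections~6 and~7. Section~8 shows that \eqref{0.1} is sharp.

\subsection{Notation}
We write $D=-i\nabla$, $f^\eps(x)=f(x/\eps)$ and $a_+=\max\{a,0\}$. Inner products are linear in the first argument. The Hilbert--Schmidt norm is $\|\cdot\|_2$. The Fourier projection onto $\{|\xi|\le N\}$ in $L_2(\R^d)$ is $\chi_N$. We often omit $\C^n$ from the names of function spaces.

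\section{The periodic operator in $\R^d$}

\subsection{The class of operators}
Let $\Gamma\subset\R^d$ be a lattice with cell $\Omega$. Let $b(D)=\sum_{|\alpha|=p}b_\alpha D^\alpha$, where $b_\alpha$ are constant $(m\times n)$-matrices and $\operatorname{rank}b(\xi)=n$ for $0\ne\xi\in\R^d$. Let $g>0$ and $V$ be $\Gamma$-periodic Hermitian matrix-valued functions of class $C^\infty$, of sizes $m\times m$ and $n\times n$. In $L_2(\R^d;\C^n)$ consider
$$
A=b(D)^*g(x)b(D)+V(x).
$$
Its Floquet--Bloch fibers are $A(k)=b(D+k)^*g\,b(D+k)+V$, acting on periodic functions.

\begin{condition}\label{cond1}
The number $E_0$ is a simple eigenvalue of $A(k_0)$. The eigenvalue $E(k)$ of $A(k)$ that continues it to $k$ near $k_0$ satisfies $\nabla E(k_0)=0$, and the matrix $\mathfrak m=\frac12E''(k_0)$ is positive definite or negative definite.
\end{condition}

We choose an eigenfunction $\psi(x,k)$ for $E(k)$ that is smooth in both variables, with mean value of $|\psi(\cdot,k)|^2$ equal to $1$. The following stronger condition is needed only for \eqref{0.2}. It holds at a regular edge of a gap.

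\begin{condition}\label{cond2}
Modulo the dual lattice, $E_0$ is an eigenvalue of $A(k)$ only for finitely many points $k_1,\dots,k_l$. Each of them satisfies Condition~\ref{cond1}.
\end{condition}

Objects associated with $k_j$ carry the index $j$.

\subsection{The effective operator and the ansatz}
Let $H_\eps$ be the differential expression from the Introduction. The \emph{effective operator} is $A^0=\langle\mathfrak mD,D\rangle$; it acts on scalar functions. Put
$$
\Psi_\alpha(x)=\frac{e^{i\langle k_0,x\rangle}}{\alpha!}\,\partial_k^\alpha\psi(x,k_0),\qquad \Psi=\Psi_0,\qquad
J_\eps v=\Psi^\eps v,\qquad \J_\eps v=\sum_{|\alpha|\le2}\eps^{|\alpha|}\Psi_\alpha^\eps D^\alpha v .
$$

\begin{lemma}\label{lem:ansatz}
There are bounded functions $F_\alpha$, independent of $\eps$, such that for all smooth $v$
\begin{equation}\label{1.1}
H_\eps\J_\eps v-J_\eps A^0v=\sum_{3\le|\alpha|\le2p+2}\eps^{|\alpha|-2}F_\alpha^\eps D^\alpha v .
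\end{equation}
\end{lemma}

\begin{proof}
It suffices to compare the two differential operators on $v=e^{i\langle\xi,x\rangle}$. Put $\theta=\eps\xi$, and let $\psi^{(2)}(\theta)$ be the Taylor polynomial of degree two of $\psi(\cdot,k_0+\theta)$. The left side of \eqref{1.1} is $\eps^{-2}e^{i\langle k_0/\eps+\xi,x\rangle}$ times the value at $x/\eps$ of
$$
(A(k_0+\theta)-E_0)\psi^{(2)}(\theta)-\langle\mathfrak m\theta,\theta\rangle\psi(\cdot,k_0).
$$
This is a polynomial in $\theta$ of degree at most $2p+2$ with smooth periodic coefficients. By the eigenvalue equation it is $O(|\theta|^3)$.
\end{proof}

\section{The problems in a bounded domain}

\subsection{Domains}
Let $\rho\in C^\infty(\R^d)$ be real and let $I$ be a compact interval. We call $\O_s=\{\rho<s\}$, $s\in I$, an \emph{expanding family} if, for $s$ in a neighborhood of $I$, these sets are bounded and nonempty and $\nabla\rho\ne0$ on $\{\rho=s\}$. The flow $\Phi_s$ of $\nabla\rho/|\nabla\rho|^2$ maps $\partial\O_{s_0}$ onto $\partial\O_{s_0+s}$.

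Every smooth bounded domain belongs to such a family. We call $\O$ \emph{strictly star-shaped} if $\O=\{t\omega:\ |\omega|=1,\ 0\le t<R(\omega)\}$ with a smooth function $R>0$. Then $(1+s)\O$, $|s|\le1/2$, is an expanding family.

\subsection{Boundary conditions}
Let $\O$ be a smooth bounded domain and let
$$
h_\eps[u,u]=\eps^{-2}\int_\O\bigl(\eps^{2p}\langle g^\eps b(D)u,b(D)u\rangle+\langle(V^\eps-E_0)u,u\rangle\bigr)\,dx .
$$
For $p=1$, this form on $H_0^1(\O;\C^n)$ generates the selfadjoint operator $H_{D,\eps}$.

For the Robin problem, $p$ is arbitrary and we assume, as in \cite{Su17}, that
\begin{equation}\label{2.1}
\operatorname{rank}b(\xi)=n,\qquad 0\ne\xi\in\C^d .
\end{equation}
Then $\|u\|_{H^p(\O)}\le C(\|b(D)u\|_{L_2(\O)}+\|u\|_{L_2(\O)})$ for $u\in H^p(\O)$; see \cite[Section~3.7]{Ne}. The trace operator
$$
Tu=\eps^{-1/2}\bigl((\eps D)^\alpha u|_{\partial\O}\bigr)_{|\alpha|\le p-1}
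$$
is compact from $H^p(\O)$ to $L_2(\partial\O)$. Hence for $\sigma\in\R$ the form
$$
h_\eps[u,u]+\sigma\|Tu\|^2_{L_2(\partial\O)},\qquad u\in H^p(\O;\C^n),
$$
generates a selfadjoint operator $H_{\sigma,\eps}$. The value $\sigma=0$ gives the Neumann problem. In the variable $x/\eps$ the boundary condition does not involve $\eps$.

In both cases the effective problem is $A^0_D$, the Dirichlet realization of $A^0$ in $\O$. We fix $\zeta\notin\R$. The error $\E_r(\eps,\O)$ was defined in the Introduction. Let $\E_r^\sigma(\eps,\O)$ be the same quantity with $H_{\sigma,\eps}$ in place of $H_{D,\eps}$. Under Condition~\ref{cond2}, let $\E(\eps,\O)$ be the left side of \eqref{0.2}. All three quantities are bounded.

\section{Auxiliary statements}

From now on, constants may depend on $A$, $k_0$, $E_0$, $\zeta$, the family of domains, and the exponents $r$, $a$, $\delta$. They do not depend on $\eps$, $s_0$, $N$ or the data. We take $\eps$ small.

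Let $\O=\O_{s_0}$, $r\ge0$ and $1\le N\le\eps^{-1}$. For $f\in H^r(\R^d)$ put
\begin{equation}\label{3.1}
v=(A_D^0-\zeta)^{-1}\bigl((\chi_Nf)|_\O\bigr),\qquad w=\J_\eps v .
\end{equation}

\begin{lemma}\label{lem:disc}
$1^\circ$. We have
$$
\|(H_\eps-\zeta)w-J_\eps\chi_Nf\|_{L_2(\O)}+\|w-J_\eps v\|_{L_2(\O)}\le C\eps N^{(1-r)_+}\|f\|_{H^r}.
$$

$2^\circ$. Let $a\ge0$ and $a>d/2-1$. For $-\eps\le s\le0$ and $|\beta|\le2p-1$, the operator $f\mapsto((\eps D)^\beta w)\circ\Phi_s$ from $H^r(\R^d)$ to $L_2(\partial\O)$ has Hilbert--Schmidt norm at most $C\eps N^{(a-r)_+}$.
\end{lemma}

\begin{proof}
By elliptic regularity,
\begin{equation}\label{3.2}
\|v\|_{H^{2+j}(\O)}\le C_jN^{(j-r)_+}\|f\|_{H^r}\qquad\text{for real } j\ge0 .
\end{equation}
Together with \eqref{1.1} and $\eps N\le1$, this gives $1^\circ$.

The function $(\eps D)^\beta w$ is a sum of terms $\eps^{|\alpha|}D^\alpha v$ with uniformly bounded coefficients. The trace map from $H^{a+1}(\O)$ to $L_2(\partial\O_{s_0+s})$ is Hilbert--Schmidt, uniformly in $s$. Indeed, it factors through $H^{a+1/2}$ of the surface, and $a+1/2>(d-1)/2$. So, by \eqref{3.2}, a term with $|\alpha|\ge1$ contributes at most
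$$
C\eps^{|\alpha|}N^{(|\alpha|-1+a-r)_+}\le C\eps N^{(a-r)_+}.
$$
Since $v|_{\partial\O}=0$, on $\partial\O$ we have $v\circ\Phi_s=\int_0^s\partial_{s'}(v\circ\Phi_{s'})\,ds'$. This reduces the term with $\alpha=0$ to the case $|\alpha|=1$.
\end{proof}

\section{The results}

In this section Condition~\ref{cond1} is assumed, $r\ge1/2$, $r>d/2-1$, and $\delta>0$ is arbitrary.

\subsection{The Dirichlet problem}
In the first two theorems the boundary moves only by a distance comparable to the period.

\begin{theorem}\label{th1}
Let $p=1$ and let $\O_s$, $s\in I$, be an expanding family. For $s_0\in I$ and all small $\eps$,
$$
\frac1\eps\int_{s_0-\eps}^{s_0}\E_r(\eps,\O_s)^2\,ds\le C\eps^{1-\delta}.
$$
\end{theorem}

\begin{theorem}\label{th2}
Suppose in addition that $d\le2$ and that Condition~\ref{cond2} holds. Then
$$
\frac1\eps\int_{s_0-\eps}^{s_0}\E(\eps,\O_s)^2\,ds\le C\eps^{1/2-\delta}.
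$$
\end{theorem}

The next theorem concerns a fixed domain.

\begin{theorem}\label{th3}
Let $p=1$.

$1^\circ$. If $\O$ is strictly star-shaped, then \eqref{0.1} holds.

$2^\circ$. Let $\O$ be strictly star-shaped, or let $\O=\O_s$ be a member of an expanding family with $s$ outside a certain null set. Then for $0<\gamma<1/2$, as $L\to\infty$,
\begin{equation}\label{4.1}
\operatorname{meas}\{\ell\in[1,L]:\ \E_r(1/\ell,\O)>\ell^{-\gamma}\}=O(L^{2\gamma+\delta}).
\end{equation}
If $d\le2$ and Condition~\ref{cond2} holds, then also, for $0<\gamma<1/4$,
\begin{equation}\label{4.2}
\operatorname{meas}\{\ell\in[1,L]:\ \E(1/\ell,\O)>\ell^{-\gamma}\}=O(L^{1/2+2\gamma+\delta}).
\end{equation}
\end{theorem}

\subsection{The Robin problem}

\begin{theorem}\label{th4}
Let $p\ge1$, let \eqref{2.1} hold, and let $\O$ be any smooth bounded domain. For every $S>0$,
\begin{equation}\label{4.3}
\int_{-S}^S\E_r^\sigma(\eps,\O)^2\,d\sigma\le C_S\,\eps .
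\end{equation}
For almost every $\sigma\in\R$, estimate \eqref{4.1} holds with $\E_r^\sigma$ in place of $\E_r$.
\end{theorem}

\subsection{Eigenvalues and the effective mass theorem}

\begin{corollary}\label{cor}
$1^\circ$. Let $\eps\to0$ through values for which $\E_r(\eps,\O)\to0$. Then every eigenvalue $\mu$ of $A_D^0$ lies within $C_\mu\E_r(\eps,\O)$ of the spectrum of $H_{D,\eps}$, for small $\eps$. Moreover, for all $v\in L_2(\O)$ and $t_*>0$,
$$
\sup_{|t|\le t_*}\|e^{-itH_{D,\eps}}J_\eps v-J_\eps e^{-itA_D^0}v\|_{L_2(\O)}\to0 .
$$
The same is true for $H_{\sigma,\eps}$ and $\E_r^\sigma$.

$2^\circ$. Let $\eps\to0$ through values for which $\E(\eps,\O)\to0$. Take a bounded interval whose endpoints are not eigenvalues of $\bigoplus_jA_{j,D}^0$. For small $\eps$, the operators $H_{D,\eps}$ and $\bigoplus_jA^0_{j,D}$ have the same number of eigenvalues in it.
\end{corollary}

\begin{remark}\rm
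1) A single $\sigma$ can be exceptional for all $\eps$. For $A=-\operatorname{div}g\nabla$, $E_0=0$ and $\sigma=0$, the effective condition is the Neumann one \cite{Su13}.

2) We do not claim that the exponent in Theorem~\ref{th2} is optimal. Heuristically, a unit spectral interval contains about $\eps^{3-d}$ surface eigenvalues. So we expect, but do not prove, that the restriction $d\le2$ is necessary at an internal edge.
\end{remark}

\section{Averaging over the position of the boundary}

\subsection{The estimate for the Poisson operator}
In this section $p=1$, $\O=\O_{s_0}$ and $\O(t)=\O_{s_0+\eps t}$ for $|t|\le3$. We assume $\Im\zeta>0$; in the other case one reflects the half-disc used below. For a smooth function $\varphi$ on $\partial\O$, let $\P_t\varphi=e$ be the solution of
$$
(H_\eps-\zeta)e=0\ \text{ in }\O(t),\qquad e\circ\Phi_{\eps t}=\varphi\ \text{ on }\partial\O .
$$
By \eqref{5.6} below, $\P_t$ extends to a bounded operator from $L_2(\partial\O)$ to $L_2(\O(t))$.

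\begin{proposition}\label{prop:key}
For every $\delta>0$ and $\varphi\in L_2(\partial\O)$,
\begin{equation}\label{5.1}
\int_{-1}^0\|\P_t\varphi\|^2_{L_2(\O(t))}\,dt\le C\eps^{-1-\delta}\|\varphi\|^2_{L_2(\partial\O)},\qquad
\int_{-1}^0\|\P_t\|^2\,dt\le C\eps^{-d-\delta}.
\end{equation}
\end{proposition}

\subsection{The equation in a collar}
We pass to the variable $x/\eps$ and keep the symbol $\P_t$. Put
$$
\mathcal D_t=\eps^{-1}\O(t),\qquad \Sigma=\eps^{-1}\partial\O,\qquad z=E_0+\eps^2\zeta,\qquad \eta=\Im z .
$$
The equation becomes $(A-z)e=0$ in $\mathcal D_t$. In this section $|\cdot|$ and $\langle\cdot,\cdot\rangle$ refer to $L_2(\Sigma;\C^n)$.

The rescaled flow identifies a collar of $\Sigma$ with $\Sigma\times[-3,3]$, so that $\partial\mathcal D_t=\Sigma\times\{t\}$. On patches of unit size, all derivatives of the coefficients and of these coordinates are bounded independently of $\eps$. Summing local estimates, we see that the trace theorems and the elliptic estimates for the Dirichlet problem hold with uniform constants. Also, the norm of $H^j(\Sigma)$ is uniformly equivalent to $|(1-\Delta_\Sigma)^{j/2}\cdot|$.

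The Dirichlet resolvent $\mathcal R_t(z)$ of $A$ in $\mathcal D_t$ has norm at most $\eta^{-1}$. Therefore, for integers $j\ge2$,
\begin{equation}\label{5.2}
\|\P_t\varphi\|_{H^j(\mathcal D_t)}\le C_j\bigl(\|\P_t\varphi\|_{L_2}+\|\varphi\|_{H^j(\Sigma)}\bigr)\le C_j'\eta^{-1}\|\varphi\|_{H^j(\Sigma)} .
\end{equation}

In the collar, with $u'=\partial_tu$, the quadratic form of $A-z$ is
$$
\int\bigl(\langle\mathsf gu',u'\rangle+2\Re\langle\mathsf Tu,u'\rangle+\langle(\mathsf Q-z\varrho)u,u\rangle\bigr)\,dt .
$$
Here $\varrho(t)\ge c$ is the Jacobian, $\mathsf T(t)$ is a first order operator on $\Sigma$, and $\mathsf Q(t)$ is a symmetric second order operator on $\Sigma$. The Hermitian matrix $\mathsf g=\varrho\,b(\nabla t)^*g\,b(\nabla t)$ is uniformly positive by the rank condition. In terms of the conormal derivative $q=\mathsf gu'+\mathsf Tu$, the equation $(A-z)u=0$ reads
\begin{equation}\label{5.3}
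u'=\mathsf aq-\mathsf bu,\qquad q'=\mathsf b^*q+(\mathsf c-z\varrho)u ,
\end{equation}
where $\mathsf a=\mathsf g^{-1}$, $\mathsf b=\mathsf a\mathsf T$ and $\mathsf c=\mathsf Q-\mathsf T^*\mathsf a\mathsf T$.

Let $\mathsf N_tu=q(t)$, and let $\Lambda(t)=\mathsf N_t\P_t$ be the Dirichlet-to-Neumann map. Estimate \eqref{5.2} and Green's formula give
\begin{gather}
\|\Lambda(t)\|_{H^2(\Sigma)\to L_2(\Sigma)}\le C\eta^{-1},\label{5.4}\\
\Im\langle\Lambda(t)\varphi,\varphi\rangle=-\eta\|\P_t\varphi\|^2_{L_2(\mathcal D_t)},\label{5.5}\\
\P_t^*=-\mathsf N_t\mathcal R_t(\bar z).\label{5.6}
\end{gather}

Fix $0<\delta\le1/4$ and put
$$
\varkappa=\eta^\delta,\qquad K=\varkappa^{-1/2},\qquad K_1=\varkappa^{-1/4}.
$$
Let $P$ and $P_1$ be the spectral projections of $-\Delta_\Sigma$ for the intervals $[0,K^2]$ and $[0,K_1^2]$. They have finite rank, and $\operatorname{rank}P_1\le C(K_1/\eps)^{d-1}$. For $d=1$ both are equal to the identity.

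Data of high frequency are not amplified.

\begin{lemma}\label{lem:high}
We have $\|\P_t(I-P_1)\|\le C$.
\end{lemma}

\begin{proof}
Fix $\lambda>\|V\|_{L_\infty}+1$ and let $\mathcal R=\mathcal R_t(-\lambda)$. For any $j\ge1$,
$$
\mathcal R_t(\bar z)=\sum_{i=0}^{j-1}(\bar z+\lambda)^i\mathcal R^{i+1}+(\bar z+\lambda)^j\mathcal R^j\mathcal R_t(\bar z).
$$
The sum is uniformly bounded from $L_2$ to $H^2$. The last term has norm $O(\eta^{-1})$ from $L_2$ to $H^{2j}$. By \eqref{5.6}, $\|(I-P_1)\P_t^*\|\le C_j(1+\eta^{-1}K_1^{2-2j})$. Now take $j$ large.
\end{proof}

\subsection{A finite-dimensional model with a complex boundary}
Fix $t_0\in[-2,0]$ and an integer $M$, which will be chosen in terms of $\delta$. In \eqref{5.3}, replace each of $\mathsf a$, $\mathsf b$, $\mathsf b^*$, $\mathsf c$, $\varrho$ by its Taylor polynomial in $t$ of degree $M$ at $t_0$, multiplied by $P$ on both sides. We call the result the \emph{model system}. It is a linear system of ordinary differential equations in $\Ran P\times\Ran P$, and its solutions are entire functions of $t$.

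Let $\mathbb D$ be the closed upper half-disc with diameter $[t_0,t_0+\varkappa]$. For $t\in\mathbb D$ and small $\eps$, the model coefficients, denoted by the same letters, satisfy
\begin{equation}\label{5.7}
\|\mathsf a\|+\|\varrho\|\le C,\quad \|\mathsf b\|+\|\mathsf b^*\|\le CK,\quad \|\mathsf c\|\le CK^2,\quad \Re\mathsf a\ge c,\quad\Re\varrho\ge c .
\end{equation}
For real $t$, the coefficients $\mathsf a$, $\mathsf c$, $\varrho$ are Hermitian and $\mathsf b^*$ is the adjoint of $\mathsf b$.

For $Y=(u,q)$ put $|Y|_K=K|u|+|q|$. In this norm the matrix of the model system is $O(K)$. Since $K\varkappa=\varkappa^{1/2}$, every solution satisfies
\begin{equation}\label{5.8}
|Y(t')-Y(t)|_K\le C\varkappa^{1/2}|Y(t)|_K,\qquad t,t'\in\mathbb D .
\end{equation}

The part of the domain inside $\partial\mathcal D_{t_0}$ enters through the matrix $\Lambda_0=P\Lambda(t_0)P$. We call a solution of the model system \emph{admissible} if $q(t_0)=\Lambda_0u(t_0)$.

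\begin{lemma}\label{lem:model}
There is a matrix-valued function $\wt\Lambda(t)$ on $\Ran P$, holomorphic near $\mathbb D$, such that $q(t)=\wt\Lambda(t)u(t)$ for all admissible solutions. For $t\in\mathbb D$,
$$
\|\wt\Lambda(t)\|\le C\eta^{-4}\quad\text{if }\Im t=0,\qquad\quad
\|\wt\Lambda(t)\|\le C/\Im t\quad\text{if }\Im t>0 .
$$
\end{lemma}

\begin{proof}
Let $\varphi\in\Ran P$ and $e=\P_{t_0}\varphi$. The multiplicative trace inequality and \eqref{5.2} give
$$
|\varphi|^2\le C\|e\|_{L_2}\|e\|_{H^1}\le C\|e\|_{L_2}(\|e\|_{L_2}+K^2|\varphi|).
$$
Hence $|\varphi|\le CK^2\|e\|_{L_2}$. By \eqref{5.4} and \eqref{5.5},
\begin{equation}\label{5.9}
\|\Lambda_0\|\le C\eta^{-1}K^2,\qquad \Im\langle\Lambda_0\varphi,\varphi\rangle\le-c\eta K^{-4}|\varphi|^2 .
\end{equation}

Take an admissible solution and consider the flux $W(t)=\Im\langle q(t),u(t)\rangle$. Along the real axis $W'=-\eta\langle\varrho u,u\rangle\le0$. So for real $t\in\mathbb D$,
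\begin{equation}\label{5.10}
c\eta K^{-4}|u(t_0)|^2\le-W(t)\le|q(t)|\,|u(t)| .
\end{equation}
By \eqref{5.8} and \eqref{5.9}, $|q(t)|\le C\eta^{-1}K^2|u(t_0)|$. Combining this with \eqref{5.10}, we obtain
\begin{equation}\label{5.11}
|q(t)|\le C\eta^{-3}K^8|u(t)|\le C\eta^{-4}|u(t)| .
\end{equation}

Now let $t=t_1+i\tau\in\mathbb D$ with $\tau>0$. On the vertical segment from $t_1$ to $t$, estimates \eqref{5.7} give
$$
\partial_\tau W=\Re\langle q',u\rangle-\Re\langle q,u'\rangle\le-c|q|^2+CK^2|u|^2 .
$$
By \eqref{5.8}, we may replace $u$ and $q$ on the right by their values at $t$, at the cost of changing $c$ and $C$. Since $W(t_1)\le0$, integration yields
$$
c\tau|q(t)|^2\le|q(t)|\,|u(t)|+C\tau K^2|u(t)|^2 .
$$
As $\tau K\le1$, it follows that
\begin{equation}\label{5.12}
|q(t)|\le C\tau^{-1}|u(t)| .
\end{equation}

By \eqref{5.11} and \eqref{5.12}, an admissible solution with $u(t)=0$ at some $t\in\mathbb D$ vanishes identically. So the linear map $u(t_0)\mapsto u(t)$ of $\Ran P$, which is entire in $t$, is invertible for $t\in\mathbb D$. This defines $\wt\Lambda(t)$, and the two bounds are \eqref{5.11} and \eqref{5.12}.
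\end{proof}

\begin{lemma}\label{lem:compare}
If $M$ is large enough, then for $t\in[t_0,t_0+\varkappa]$ and $\varphi\in\Ran P_1$,
$$
|P\Lambda(t)\varphi-\wt\Lambda(t)\varphi|\le C\eta^5|\varphi| .
$$
\end{lemma}

\begin{proof}
Let $|\varphi|=1$. For $t_0\le t'\le t$, let $Y(t')=(u(t'),q(t'))$ be the Cauchy data of the true solution $\P_t\varphi$. By \eqref{5.2}, $\|Y(t')\|_{H^{j-2}(\Sigma)}\le C_j\eta^{-1}K_1^j$. Hence, for large $j$,
\begin{equation}\label{5.13}
\|(I-P)Y(t')\|_{H^2(\Sigma)}\le C_j\eta^{-1}K_1^jK^{4-j}=C_j\eta^{-1}\varkappa^{j/4-2}\le C\eta^{10}.
\end{equation}

Apply $P$ to \eqref{5.3}. We find that $PY$ solves the model system up to two errors. The first comes from $(I-P)Y$ and is $O(\eta^{10})$ by \eqref{5.13}. The second comes from the Taylor remainders and is $O(\varkappa^{M+1}K^2\eta^{-1}K_1^2)$. It is also $O(\eta^{10})$ for large $M$.

The function $\P_t\varphi$ solves the homogeneous equation in $\mathcal D_{t_0}$, so $q(t_0)=\Lambda(t_0)u(t_0)$. By \eqref{5.4} and \eqref{5.13},
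$$
Pq(t_0)=\Lambda_0Pu(t_0)+O(\eta^9).
$$
Let $(\wt u,\wt q)$ be the admissible solution with $\wt u(t_0)=Pu(t_0)$. Duhamel's formula and \eqref{5.8} show that
$$
\wt u(t)=\varphi+O(\eta^9),\qquad \wt q(t)=P\Lambda(t)\varphi+O(\eta^9).
$$
It remains to use $\wt q(t)=\wt\Lambda(t)\wt u(t)$ and $\|\wt\Lambda(t)\|\le C\eta^{-4}$.
\end{proof}

\subsection{Completion of the proof of Proposition~\ref{prop:key}}
Let $\varphi\in\Ran P_1$ and $\omega(t)=(t-t_0)(t_0+\varkappa-t)$. On the circular arc of $\partial\mathbb D$ we have $|\omega(t)|=\varkappa\Im t$. By Cauchy's theorem and Lemma~\ref{lem:model},
$$
\Bigl|\int_{t_0}^{t_0+\varkappa}\omega(t)\langle\wt\Lambda(t)\varphi,\varphi\rangle\,dt\Bigr|\le C\varkappa^2|\varphi|^2 .
$$
Take the imaginary part and use Lemma~\ref{lem:compare} and \eqref{5.5}. This gives
$$
\int_{t_0}^{t_0+\varkappa}\omega(t)\,\eta\|\P_t\varphi\|^2_{L_2}\,dt\le C\varkappa^2|\varphi|^2 .
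$$
The integrand is nonnegative, and $\omega\ge2\varkappa^2/9$ on the middle third of the interval. The segment $[-1,0]$ is covered by $O(\varkappa^{-1})$ such middle thirds. Together with Lemma~\ref{lem:high}, this shows that
$$
\int_{-1}^0\|\P_t\varphi\|^2_{L_2}\,dt\le C\eta^{-1-\delta}|\varphi|^2,\qquad\varphi\in L_2(\Sigma).
$$
Next, $\|\P_t\|\le\|\P_tP_1\|_2+C$. Summing over an orthonormal basis of $\Ran P_1$, we get
$$
\int_{-1}^0\|\P_t\|^2\,dt\le C\eta^{-1-\delta}(K_1/\eps)^{d-1}.
$$
The return to the original variable multiplies the constants in both estimates by $\eps$. Since $\eta=\eps^2\Im\zeta$ and $\delta$ is arbitrarily small, \eqref{5.1} follows. \qed

\smallskip
We shall apply the proposition to data that depend on $t$. For a family of operators put
$$
[\![F_t]\!]=\Bigl(\int_{-1}^0\|F_t\|^2\,dt\Bigr)^{1/2}.
$$

\begin{corollary}\label{cor:HS}
Let $B(t)$, $-1\le t\le0$, be a $C^1$ family of Hilbert--Schmidt operators from a Hilbert space to $L_2(\partial\O)$. Then
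$$
[\![\P_tB(t)]\!]\le C\eps^{-1/2-\delta}\sup_t\bigl(\|B(t)\|_2+\|B'(t)\|_2\bigr).
$$
\end{corollary}

\begin{proof}
We have $\|\P_tB(t)\|\le\|\P_tB(0)\|_2+\int_{-1}^0\|\P_tB'(t')\|_2\,dt'$. Use Minkowski's inequality, and apply \eqref{5.1} to the images of an orthonormal basis under $B(0)$ and $B'(t')$.
\end{proof}

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

Let $R_t$ and $R_t^0$ be the Dirichlet resolvents of $H_\eps$ and $A^0$ in $\O(t)$ at the point $\zeta$. We apply them to functions on $\R^d$ after restriction to $\O(t)$. Note that $\O(t)\subset\O$ for $-1\le t\le0$. We write $\gamma_tu=(u\circ\Phi_{\eps t})|_{\partial\O}$.

\subsection{Proof of Theorem \ref{th1}}
Let $r$, $a$, $N$, $v$, $w$ be as in Lemma~\ref{lem:disc}, and put $B(t)f=\gamma_tw$. In $\O(t)$ we have
$$
w-R_tJ_\eps\chi_Nf=\P_tB(t)f+R_t\bigl((H_\eps-\zeta)w-J_\eps\chi_Nf\bigr).
$$
By Lemma~\ref{lem:disc}($2^\circ$) with $|\beta|\le1$,
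$$
\|B(t)\|_2+\|B'(t)\|_2\le C\eps N^{(a-r)_+}.
$$

The function $v-R^0_t\chi_Nf$ solves the homogeneous effective equation in $\O(t)$. Its boundary values are $O(\eps\|v\|_{H^2})$ in $L_2$, because $v|_{\partial\O}=0$. The effective Poisson operator is uniformly bounded in $L_2$, by the analog of \eqref{5.6}. So $\|v-R_t^0\chi_Nf\|_{L_2(\O(t))}\le C\eps\|f\|_{L_2}$.

Now Lemma~\ref{lem:disc}($1^\circ$) and Corollary~\ref{cor:HS} imply
\begin{equation}\label{6.1}
[\![(R_tJ_\eps-J_\eps R_t^0)\chi_N]\!]_{H^r(\R^d)\to L_2}\le C\bigl(\eps N^{(1-r)_+}+\eps^{1/2-\delta}N^{(a-r)_+}\bigr).
\end{equation}
For $r$ as in the theorem, take $a=r$ and $N=\eps^{-1}$. The right side of \eqref{6.1} is then $O(\eps^{1/2-\delta})$, and $\|I-\chi_N\|_{H^r\to L_2}\le\eps^{1/2}$. Functions in $H^r(\O(t))$ extend to $\R^d$ with uniformly controlled norms. Since $\delta$ is arbitrary, the theorem follows. \qed

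\subsection{Proof of Theorem \ref{th2}}
Let $N=\eps^{-3/4}$ and define
$$
(U_jv)(x)=(2\pi)^{-d/2}\int_{|\xi|\le N}e^{i\langle k_j/\eps+\xi,x\rangle}\psi_j(x/\eps,k_j+\eps\xi)\,\widehat v(\xi)\,d\xi .
$$
By the Plancherel theorem for the Floquet--Bloch transform, for small $\eps$ the $U_j$ are partial isometries with orthogonal ranges, $U_j^*U_j=\chi_N$, and
\begin{equation}\label{6.2}
\|U_j-J_{j,\eps}\chi_N\|_{L_2\to L_2}\le C\eps N .
\end{equation}
The orthogonal projection $\Pi=\sum_jU_jU_j^*$ commutes with the operator $H_\eps$ in $\R^d$. We treat $R_t\Pi$ and $R_t(I-\Pi)$ separately. All operator norms below are taken from $L_2(\R^d)$ to $L_2$.

\emph{The part near the edge.} Since $d\le2$, we may use \eqref{6.1} with $r=0$ and $a=\delta$. The adjoint of $R_{j,t}^0$ is bounded into $H_0^1(\O(t))\subset H^1(\R^d)$, so $\|R_{j,t}^0(I-\chi_N)\|\le CN^{-1}$. Together with \eqref{6.2} and its adjoint, this gives
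\begin{equation}\label{6.3}
\Bigl[\!\!\Bigl[R_t\Pi-\sum_jJ_{j,\eps}R_{j,t}^0J_{j,\eps}^*\Bigr]\!\!\Bigr]\le C(\eps N+N^{-1}+\eps^{1/2-2\delta}).
\end{equation}

\emph{The remaining part.} Let $G=(H_\eps-\zeta)^{-1}(I-\Pi)$ in $\R^d$. Then
$$
R_t(I-\Pi)=G-\P_t\gamma_tG\qquad\text{in }\O(t).
$$
By Condition~\ref{cond2}, every Bloch eigenvalue $E_\nu(k)$ that is not removed by $\Pi$ satisfies
\begin{equation}\label{6.4}
|E_\nu(k)-E_0|\ge c\max\{\eps N,\ \min_j|k-k_j|\}^2 ,
\end{equation}
where distances are taken modulo the dual lattice. Hence $\|G\|\le CN^{-2}$. Write $G=G_1+G_2$, where $G_1$ corresponds to the Bloch eigenvalues $E_\nu(k)\le E_0+1$.

In the variable $x/\eps$, the operator $\eps^{-2}G_2$ is uniformly bounded from $L_2$ to $H^2$. So $\|\gamma_tG_2\|\le C\eps^{3/2}$, and the second estimate in \eqref{5.1} gives
\begin{equation}\label{6.5}
[\![\P_t\gamma_tG_2]\!]\le C\eps^{(3-d)/2-\delta}.
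\end{equation}

The operator $G_1$ involves finitely many bands, and the corresponding normalized Bloch waves are uniformly bounded in $C^2$. Let $\{e_i\}$ be an orthonormal basis of $L_2(\R^d;\C^n)$. The Bloch expansion and \eqref{6.4} show that, for all $x$ and $|\beta|\le2$,
$$
\sum_i|(\eps D)^\beta G_1e_i(x)|^2\le C\eps^{4-d}\int\max\{\eps N,\ \min_j|k-k_j|\}^{-4}\,dk\le CN^{d-4}.
$$
The integral is taken over the dual cell. Thus $B(t)=\gamma_tG_1$ satisfies $\|B\|_2+\|B'\|_2\le CN^{d/2-2}\le CN^{-1}$. By Corollary~\ref{cor:HS},
\begin{equation}\label{6.6}
[\![\P_t\gamma_tG_1]\!]\le C\eps^{-1/2-\delta}N^{-1}.
\end{equation}
For $N=\eps^{-3/4}$ and small $\delta$, the norm of $G$ and the right sides of \eqref{6.3}, \eqref{6.5} and \eqref{6.6} are all $O(\eps^{1/4-\delta})$. \qed

\subsection{Proof of Theorem \ref{th3}}
Let $\O$ be strictly star-shaped, $\O_s=(1+s)\O$, $\eps=1/L$ and $-\eps\le s\le0$. Put $\eps'=\eps/(1+s)$. The unitary dilation from $L_2(\O_s)$ to $L_2(\O)$ carries $H_{D,\eps}$, $A_D^0$ and $J_\eps$ to $(1+s)^{-2}H_{D,\eps'}$, $(1+s)^{-2}A_D^0$ and $J_{\eps'}$, respectively. The factor $(1+s)^{-2}$ changes the resolvent of a selfadjoint operator at $\zeta$ by $O(\eps)$. Hence
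$$
\E_r(\eps',\O)\le C\E_r(\eps,\O_s)+C\eps,
$$
and similarly for $\E$. As $s$ runs over $[-\eps,0]$, the number $\ell=1/\eps'$ runs over $[L-1,L]$, with $d\ell=ds/\eps$. So Theorem~\ref{th1} gives \eqref{0.1}.

Summing \eqref{0.1} over integers $L$, we obtain
\begin{equation}\label{6.7}
\int_1^\infty\E_r(1/\ell,\O)^2\ell^{-\delta}\,d\ell<\infty\qquad\text{for every }\delta>0 .
\end{equation}
For an arbitrary expanding family, Theorem~\ref{th1} gives $\int_I\E_r(\eps,\O_s)^2\,ds\le C\eps^{1-\delta}$. By Fubini's theorem, applied to a sequence $\delta\to0$, relation \eqref{6.7} holds for $\O=\O_s$ with almost every $s$. Chebyshev's inequality now gives \eqref{4.1}.

In the same way, Theorem~\ref{th2} gives \eqref{6.7} for $\E$ with the weight $\ell^{-1/2-\delta}$. This implies \eqref{4.2}. \qed

\section{Proof of Theorem \ref{th4} and Corollary \ref{cor}}

\subsection{Proof of Theorem \ref{th4}}
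We again assume $\Im\zeta>0$, and begin with the classical averaging argument. For complex $\sigma$ with $\Im\sigma\le0$, the form
$$
h_\eps[u,u]+\sigma\|Tu\|^2-\zeta\|u\|^2
$$
is a compact perturbation of a coercive form on $H^p(\O)$. Its imaginary part is negative for $u\ne0$. So the corresponding operator has an inverse $R_\sigma:H^p(\O)^*\to H^p(\O)$, which is holomorphic in $\sigma$.

For $u=R_\sigma T^*\varphi$, testing the equation with $u$ gives
$$
\Im(Tu,\varphi)=|\Im\sigma|\,\|Tu\|^2+\Im\zeta\,\|u\|^2_{L_2}.
$$
The left side is a nonnegative harmonic function of $\sigma$ in the lower half-plane, continuous up to $\R$. At $\sigma=-i$ the identity implies $\|Tu\|\le\|\varphi\|$, so the value there is at most $\|\varphi\|^2$. A nonnegative harmonic function dominates the Poisson integral of its boundary values. Therefore
\begin{equation}\label{7.1}
\Im\zeta\int_\R\|R_\sigma T^*\varphi\|^2_{L_2(\O)}\,\frac{d\sigma}{1+\sigma^2}\le\pi\|\varphi\|^2 .
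\end{equation}

Let $w$ be given by \eqref{3.1} with $N=\eps^{-1}$. Integrating by parts $p$ times, we obtain, for $u\in H^p(\O)$,
$$
h_\eps[w,u]=(H_\eps w,u)_{L_2(\O)}+(B_1f,Tu)_{L_2(\partial\O)}.
$$
Here $B_1f$ is a combination of the traces $\eps^{-1/2}(\eps D)^\beta w$, $|\beta|\le2p-1$, with uniformly bounded coefficients. Put $B_2f=Tw$. Neither operator depends on $\sigma$. By Lemma~\ref{lem:disc}($2^\circ$) with $a=r$,
$$
\|B_1\|_2+\|B_2\|_2\le C\eps^{1/2}.
$$
Moreover,
$$
w-R_\sigma J_\eps\chi_Nf=R_\sigma T^*(B_1+\sigma B_2)f+R_\sigma\bigl((H_\eps-\zeta)w-J_\eps\chi_Nf\bigr).
$$
Apply \eqref{7.1} to the images of an orthonormal basis under $B_1$ and $B_2$. It shows that the squared norm of the first operator on the right has integral $O(\eps)$ over $|\sigma|\le S$.

The second term, the difference $w-J_\eps v$, and the contribution of $(I-\chi_N)f$ are $O(\eps^{1/2})\|f\|_{H^r}$ for every real $\sigma$. This proves \eqref{4.3}. The last assertion follows from Fubini's theorem and Chebyshev's inequality, as in the proof of Theorem~\ref{th3}. \qed

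\subsection{Proof of Corollary \ref{cor}}
$1^\circ$. Let $H$ be $H_{D,\eps}$ or $H_{\sigma,\eps}$. Let $A_D^0v=\mu v$ with $\|v\|=1$, and put $u=(\mu-\zeta)(H-\zeta)^{-1}J_\eps v$. Then
$$
\|u-J_\eps v\|\le C_\mu\E_r,\qquad (H-\mu)u=(\mu-\zeta)(J_\eps v-u).
$$
Also $\|J_\eps v\|\to1$, since $|\Psi|^2$ is periodic with mean value $1$. This proves the statement about the spectrum. It also gives $\|e^{-itH}u-e^{-it\mu}u\|\le C_\mu|t|\E_r$. The statement about the evolution follows, because the eigenfunctions are complete and $J_\eps$ is uniformly bounded.

$2^\circ$. Let $\mathbf J=(J_{1,\eps},\dots,J_{l,\eps})$ and $\mathbf R=\bigoplus_j(A_{j,D}^0-\zeta)^{-1}$. Since the points $k_j$ are distinct modulo the dual lattice, $\mathbf J^*\mathbf J\to I$ weakly. Choose a spectral projection $Q$ of $\mathbf R$ of finite rank, with $\|\mathbf R(I-Q)\|$ as small as we please. On $\Ran Q$ the operator $\mathbf J$ differs from an isometry by $o(1)$.

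Hence, for small $\eps$, the normal operator $(H_{D,\eps}-\zeta)^{-1}$ is as close as we please to an operator unitarily equivalent to $\mathbf RQ\oplus0$. Their Riesz projections for the part of the spectrum corresponding to the given interval therefore have equal rank. \qed

\section{Sharpness}

Let $A=-\Delta+V(x_1)$ and $\Gamma=\mathbb Z^d$, where $V$ is a small nonzero multiple of $\cos2\pi x_1$. Let $e_j(k_1)$ be the band functions of the one-dimensional operator. Its first gap $(e_1(\pi),e_2(\pi))$ is open and shorter than $4\pi^2$, and $e_2$ has a nondegenerate minimum at $\pi$; see \cite{Ea}. So Condition~\ref{cond1} holds with
$$
k_0=(\pi,0,\dots,0),\qquad E(k)=e_2(k_1)+k_2^2+\dots+k_d^2 .
$$
We take $\psi$ to depend only on $x_1$ and $k_1$, with $\Psi$ real, and write $\Psi_j$ for $\Psi_{(j,0,\dots,0)}$. The function $\Psi$ is antiperiodic, so it has a zero $x_*$.

Let $\O$ be a smooth bounded convex domain containing the origin, whose boundary contains a relatively open piece $F$ of the plane $\{x_1=1\}$. Such a domain is strictly star-shaped.

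\begin{proposition}
There is $c>0$ such that $\E_r(\eps,\O)\ge c$ for all small $\eps$ with $\operatorname{dist}(\eps^{-1},x_*+\mathbb Z)\le\eps$. In particular, the left side of \eqref{0.1} is at least $c'L^{-1}$ for large $L$.
\end{proposition}

\begin{proof}
Differentiating the Bloch solution with respect to $k_1$, we see that $ix_1\Psi+\Psi_1$ solves the same ordinary differential equation as $\Psi$. It is unbounded, hence linearly independent of $\Psi$. Therefore $\Psi_1(x_*)\ne0$.

Suppose that $\E_r(\eps,\O)\to0$ along a sequence of the indicated values $\eps\to0$. The numbers $\beta_\eps=\Psi(\eps^{-1})/(\eps\Psi_1(\eps^{-1}))$ are bounded, and we may assume that they converge.

Choose $\phi_0\in C_0^\infty(\R^d)$, supported near a point of $F$, such that $\partial_1\phi_0=0$ on $F$ and $\phi_0|_F\not\equiv0$. Put $\phi_\eps=\phi_0e^{-i\beta_\eps(x_1-1)}$. Then $\phi_\eps$ converges in $C^\infty$ to a function $\phi$, and $D_1\phi_\eps=-\beta_\eps\phi_\eps$ on $F$. So the first two terms of $\J_\eps\phi_\eps$ cancel on $F$, and its trace is $\eps^2\Psi_2(\eps^{-1})D_1^2\phi_\eps|_F$.

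Subtract from $\J_\eps\phi_\eps$ this trace multiplied by a cutoff function of $(1-x_1)/\eps$. We obtain $w_\eps\in H^2(\O)\cap H_0^1(\O)$. The operator $H_\eps$ maps the subtracted term to a bounded function supported in a layer of width $O(\eps)$. So, by Lemma~\ref{lem:ansatz},
$$
w_\eps-J_\eps\phi\to0,\qquad (H_\eps-\bar\zeta)w_\eps-J_\eps(A^0-\bar\zeta)\phi\to0\qquad\text{in }L_2(\O).
$$

Take $v\in C^\infty(\overline\O)$ with $v|_{\partial\O}=0$ and $\int_F\partial_1v\,\overline{\phi_0}\ne0$. Let $f=(A^0-\zeta)v$ and $u_\eps=(H_{D,\eps}-\zeta)^{-1}J_\eps f$. By assumption, $u_\eps-J_\eps v\to0$. Passing to the limit in the identity $(J_\eps f,w_\eps)=(u_\eps,(H_\eps-\bar\zeta)w_\eps)$, we get
$$
(A^0v,\phi)_{L_2(\O)}=(v,A^0\phi)_{L_2(\O)}.
$$
By Green's formula this means that $\int_F\partial_1v\,\overline{\phi_0}=0$, a contradiction.

Finally, the indicated values of $\ell=\eps^{-1}$ occupy a set of measure at least $cL^{-1}$ in $[L-1,L]$.
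\end{proof}

\end{document}
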